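\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cost}{cost}

\title{A Proof of the Kahn--Kalai Conjecture without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a single random coloring, we give a short proof of the theorem of Park and Pham (the Kahn--Kalai conjecture) in the form
\[p_c(\cF)\le 4\,q(\cF)\log_2(2\ell(\cF)).\]
Here $\cF$ is any nontrivial increasing property, $p_c(\cF)$ is its threshold, $q(\cF)$ is its expectation threshold, and $\ell(\cF)$ bounds the sizes of its minimal members.
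\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $X$ be a finite set. A family $\cF\sub 2^X$ is an \textit{increasing property} if it is closed under taking supersets, and it is \textit{nontrivial} if $\emptyset\notin\cF$ and $X\in\cF$. Let $\mu_p$ be the law of a random subset of $X$ that contains each element independently with probability $p$. For a nontrivial increasing $\cF$, the function $p\mapsto\mu_p(\cF)$ rises strictly and continuously from $0$ to $1$. It takes the value $1/2$ at the \textit{threshold} $p_c(\cF)$.

A family $\cG\sub 2^X$ \textit{covers} $\cF$ if every member of $\cF$ has a subset in $\cG$. Its \textit{cost} at $q\in[0,1]$ is
\[\cost_q(\cG):=\sum_{T\in\cG}q^{|T|}.\]
In the terminology of Talagrand \cite{Talagrand}, $\cF$ is \textit{$q$-small} if it has a cover $\cG$ with $\cost_q(\cG)\le 1/2$. The largest such $q$ is the \textit{expectation threshold} $q(\cF)$, and the union bound gives $q(\cF)\le p_c(\cF)$.

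Let $\ell(\cF)$ be the least integer $\ell\ge 2$ such that all minimal members of $\cF$ have size at most $\ell$. We give a new proof of the following theorem. With an unspecified constant, it was conjectured by Kahn and Kalai \cite{KK} and proved by Park and Pham \cite{PP}.

\begin{theorem}[The Kahn--Kalai Conjecture]\label{thm:KKC}
Every nontrivial increasing property $\cF$ on a finite set satisfies
\[p_c(\cF)\le 4\,q(\cF)\log(2\ell(\cF))\le 8\,q(\cF)\log\ell(\cF).\]
\end{theorem}

The proof in \cite{PP} grew out of the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} on sunflowers and of Frankston, Kahn, Narayanan and Park \cite{FKNP} on the fractional version of the conjecture. It runs for $O(\log\ell)$ rounds. Each round samples a set $W$ and shrinks the edges of the current hypergraph to ``minimum fragments'' $T$. The large fragments are paid for by a double count of the sets $W\cup T$, and the small ones form the hypergraph of the next round.

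This argument has been streamlined several times. Tran and Vu \cite{TV} recast it as an induction, and obtained a leading constant of about $3.998$ as $\ell\to\infty$. B.~Park and Vondr\'ak \cite{PV} worked directly with product measures, and obtained $p_c\le 4q\log(7\ell)$. Campos and Cheng \cite[Section 3.1]{CC} give a compact recent account. All of these versions pass from each hypergraph to a smaller one, and must control the losses accumulated over the rounds.

The proof below has no rounds and no auxiliary hypergraphs. The cover is defined in one line from a random coloring of $X$, and its expected cost is bounded in one display, with no series to sum. We use a colored set's colors as arrival times, and the new ingredient is a canonical set $N$ read off at the \textit{first time} the arrived elements form a member of $\cF$. This one set accounts for fragments of all sizes at once.

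Several ideas are borrowed. Minimum fragments, their shrinking by a constant factor, and the passage from $W$ to $W\cup T$ come from \cite{PP}. The use of product measures and of the cutoffs $2^{k-j}$ is as in \cite{PV}. Several samples are treated simultaneously in Pham's towers of fragments \cite{Pham}. Covers obtained by moving elements to earlier colors appear in the multiscale selector estimate of \cite{OAI}, which builds on \cite{Pham} and on the truncation argument of Bednorz, Martynek and Meller \cite{BMM}. No result of these papers is used here.

\medskip\noindent\textbf{Reformulation.} Section \ref{sec.proof} proves the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer, and let $\cF$ be a nontrivial increasing property whose minimal members have size less than $2^k$. If $p\in(0,1]$ and $\mu_p(\cF)\le 1/2$, then $\cF$ is $p/(4k)$-small.
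\end{theorem}

\begin{proof}[Derivation of Theorem \ref{thm:KKC} from Theorem \ref{thm:main}]
Take $p=p_c(\cF)$ and $k=\lfloor\log(2\ell(\cF))\rfloor$. Then $2^k>\ell(\cF)$, so $q(\cF)\ge p_c(\cF)/(4k)$.
\end{proof}

Section \ref{sec.tail}, which is not needed for Theorem \ref{thm:KKC}, shows that the same construction gives the high-probability statement \cite[Theorem 1.4]{PP}, with the optimal error rate found by Bell \cite{Bell}.

\medskip\noindent\textbf{Notations and Conventions.} We write $\log$ for $\log_2$ and $[k]$ for $\{1,\dots,k\}$. We fix a linear order on $2^X$ in which smaller sets come before larger ones, and ``the first set'' always refers to this order.

\section{Proof of Theorem \ref{thm:main}}\label{sec.proof}

Informally, we let the elements of $X$ arrive at random times $1,\dots,k$, or never. If $\cF$ is ever reached, we record a smallest set $N$ that completes the job at that time. A set $T$ goes into the cover if, by making all of $T$ arrive at one moment, we can turn it into a majority of $N$. In Section \ref{subsec.cover} we check that these sets cover $\cF$ whenever $\cF$ is not reached. In Section \ref{subsec.cost} we check that they are cheap, because $N$ has few majorities.

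\subsection{Constructing a cover}\label{subsec.cover}
A \textit{coloring} is a map $\chi:X\to[k]\cup\{\infty\}$. For $0\le j\le k$ put
\[W_j=W_j(\chi):=\{x\in X:\chi(x)\le j\},\]
so that $W_0=\emptyset\notin\cF$. If $W_k\in\cF$, let $j$ be the least index with $W_j\in\cF$, let $N$ be the first subset of $W_j$ with $W_{j-1}\cup N\in\cF$, and set
\[\cM(\chi):=\{T\sub N:|T|>|N|/2\}.\]
If $W_k\notin\cF$, set $\cM(\chi):=\emptyset$. Write $\chi_{T,j}$ for the coloring obtained from $\chi$ by giving every element of $T$ the color $j$. Our cover is
\[\cG(\chi):=\{T\sub X: T\in\cM(\chi_{T,j})\text{ for some }j\in[k]\}.\]

\begin{lemma}\label{lem:cover}
If $W_k\notin\cF$, then $\cG(\chi)$ covers $\cF$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal member of $\cF$, and let $d_j$ be the least size of a set $D\sub S$ with $W_j\cup D\in\cF$. Then $d_0<2^k$ and $d_k\ge 1$, so there is a $j\in[k]$ with
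\begin{equation}\label{eq:scale}
d_j\ge 2^{k-j}>d_{j-1}/2.
\end{equation}
Let $N$ be the first subset of $W_j\cup S$ with $W_{j-1}\cup N\in\cF$, and let $T=N\setminus W_j$. Then $T\sub S$ and $W_j\cup T\in\cF$, so
\[|T|\ge d_j>d_{j-1}/2\ge|N|/2.\]

Giving $T$ the color $j$ leaves $W_{j-1}\notin\cF$ unchanged and turns $W_j$ into $W_j\cup T\in\cF$. Since $N\sub W_j\cup T\sub W_j\cup S$, the set $N$ is also the first subset of $W_j\cup T$ with $W_{j-1}\cup N\in\cF$. Hence $T\in\cM(\chi_{T,j})$, and $S$ contains the member $T$ of $\cG(\chi)$.
\end{proof}

\subsection{The cost of the cover}\label{subsec.cost}
Now color the elements independently, using each color in $[k]$ with probability $p/k$ and the color $\infty$ with probability $1-p$. Then $W_k$ has law $\mu_p$.

\begin{lemma}\label{lem:cost}
For $q=p/(4k)$ we have $\E\cost_q(\cG(\chi))\le\mu_p(\cF)/2$.
\end{lemma}

\begin{proof}
A set $N$ has $2^{|N|}$ subsets, and those with $|T|>|N|/2$ satisfy $4^{-|T|}\le 2^{-|N|-1}$. So, for every $\chi$,
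\begin{equation}\label{eq:count}
\sum_{T\in\cM(\chi)}4^{-|T|}\le 1/2.
\end{equation}
For fixed $T$ and $j$, the coloring $\chi_{T,j}$ is distributed as $\chi$ conditioned on the event that $\chi\equiv j$ on $T$. This event has probability $(4q)^{|T|}$, and for $T\neq\emptyset$ these $k$ events are disjoint. Therefore
\begin{align*}
\E\cost_q(\cG(\chi))
&\le\sum_{T\ne\emptyset}\sum_{j\in[k]}q^{|T|}\,\pr\big(T\in\cM(\chi_{T,j})\big)\\
&=\sum_{T\ne\emptyset}\sum_{j\in[k]}4^{-|T|}\,\pr\big(T\in\cM(\chi),\ \chi\equiv j\text{ on }T\big)\\
&\le\E\sum_{T\in\cM(\chi)}4^{-|T|}\le\frac12\,\pr(W_k\in\cF).\qedhere
\end{align*}
\end{proof}

If $\mu_p(\cF)\le 1/2$, then $W_k\notin\cF$ with probability at least $1/2$, while the expected cost of $\cG(\chi)$ is at most $1/4$. So some $\chi$ with $W_k\notin\cF$ has $\cost_q(\cG(\chi))\le 1/2$. By Lemma \ref{lem:cover}, $\cF$ is $q$-small. This proves Theorem \ref{thm:main}.\qed

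\begin{remark}
The number $d_j$ is the size of a minimum $(S,W_j)$-fragment in the sense of \cite{PP}, taken with respect to the original family. In \cite{PP}, a fragment is encoded as a subset of an edge of the current hypergraph, and the iteration is there to keep such edges not much larger than the fragment. Here it is encoded as a subset of $N$, which is small enough by \eqref{eq:scale}.
\end{remark}

\section{The failure probability}\label{sec.tail}

Bell \cite{Bell} showed that if $\cF$ is not $q$-small, then density $O(q\log(\ell/\varepsilon))$ suffices for $\cF$ to hold with probability $1-\varepsilon$. We recover this by keeping more information about the sets found in Lemma \ref{lem:cover}.

\begin{theorem}\label{thm:tail}
Let $\cF$ be a nontrivial increasing property that is not $q$-small, and suppose its minimal members have size at most $\ell$. Then for every integer $k\ge0$ with $8kq\le1$,
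\[u_k:=1-\mu_{8kq}(\cF)\le\ell\,2^{-k}.\]
\end{theorem}

\begin{proof}
The bound is trivial if $2^k\le\ell$, so it suffices to show that $u_k\le u_{k-1}/2$ when $2^k>\ell$. Take the random coloring of Section \ref{subsec.cost} with $p=8kq$. Call a color $j\in[k]$ \textit{pivotal} if $W_k\in\cF$ but $W_k\setminus\chi^{-1}(j)\notin\cF$. The latter set has law $\mu_{8(k-1)q}$, so each color is pivotal with probability $u_{k-1}-u_k$.

Let $\cG'(\chi)$ consist of the sets $T$ such that, for some $j\in[k]$,
\[T\in\cM(\chi_{T,j}),\qquad |T|\ge2^{k-j},\qquad\text{and $j$ is pivotal for }\chi_{T,j}.\]
When $W_k\notin\cF$, the pair $(T,j)$ in the proof of Lemma \ref{lem:cover} has all three properties. The second follows from \eqref{eq:scale}. The third holds because $W_k(\chi_{T,j})=W_k\cup T\in\cF$, and deleting color $j$ from this set leaves a subset of $W_k$. So with probability at least $u_k$, the family $\cG'(\chi)$ covers $\cF$ and hence costs more than $1/2$.

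Conditioning as in Lemma \ref{lem:cost}, with $8$ in place of $4$, and then using \eqref{eq:count}, we get
\begin{align*}
\frac{u_k}{2}\le\E\cost_q(\cG'(\chi))
&\le\sum_{j\in[k]}\E\Bigg[\mathbf 1_{\{j\text{ is pivotal}\}}\sum_{T\in\cM(\chi),\ |T|\ge2^{k-j}}8^{-|T|}\Bigg]\\
&\le\frac{u_{k-1}-u_k}{2}\sum_{j\in[k]}2^{-2^{k-j}}\le\frac{u_{k-1}-u_k}{2}.
\end{align*}
Thus $u_k\le u_{k-1}/2$.
\end{proof}

\begin{remark}
The version for random sets of fixed size, \cite[Theorem 1.4]{PP}, follows. Let $\ell\ge2$ and $48q\log\ell\le1$. Put $k=\lceil2\log\ell\rceil\le3\log\ell$ and $m=\lfloor(48q\log\ell)|X|\rfloor$. By Markov's inequality, a set with law $\mu_{8kq}$ has size at most $m$ with probability at least $1/2$. The chance that a uniformly random $i$-subset of $X$ lies outside $\cF$ is nonincreasing in $i$, so for $i=m$ it is at most $2u_k\le2/\ell$.
\end{remark}

\end{document}
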